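# Exact Criterion and Rate of Entanglement-Spectrum Crossings in Periodic Chains with Liouvillian Skin Effect

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical studies indicate that the entanglement spectrum (ES) of a dissipative Su-Schrieffer-Heeger (SSH) ring crosses zero after a quench precisely when the corresponding *open* chain is topological. In this Letter, we ask when this is true and what the crossings measure. We reduce their number to the number of negative eigenvalues of a scalar convolution operator. This gives a necessary and sufficient condition for crossings that covers all times and includes third-neighbor hopping. The condition proves the proposed correspondence when the nearest-neighbor hoppings exceed their dissipative asymmetries, and disproves it at stronger dissipation, where an entire trivial phase has infinitely many crossings. For nearest-neighbor hopping, we also obtain the exact crossing rate at each end of the subsystem. Near the transition only one end has crossings, and their rate vanishes as an inverse logarithm.

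---

*Introduction.*—The skin effect makes the spectrum of a non-Hermitian lattice depend strongly on its boundaries. Edge states under open boundary conditions (OBC) are then counted by a non-Bloch winding number $\omega_{\rm OBC}$, whose transitions differ from those under periodic boundary conditions (PBC) [1,2]. The same happens for the damping matrix of a quadratic Lindbladian [3].

Zero-crossings of the ES after a quench signal topology in closed systems [4] and in open systems without skin effect [5]. Bayona-Pena, Hanai, Mori, and Hayakawa [6] studied a Lindbladian SSH ring with skin effect. They concluded from numerics that crossings occur exactly when $\omega_{\rm OBC}\neq0$, although the ring has no boundary. This diagnostic has since been applied numerically to a dissipative Kitaev chain [7]. Analytical results on ES gap closings exist for on-site baths, mainly at a flat-band point [8], and $\omega_{\rm OBC}$ can be reconstructed by a different protocol based on late-time covariances [9]. To our knowledge, the correspondence of Ref. [6] has not been derived, and its range of validity is unknown.

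In this Letter, we settle it for the two clean quench protocols of Ref. [6]. Of the two OBC phase boundaries given there, one is exactly the threshold for crossings, while crossings occur on both sides of the other. We also compute how often crossings occur. All proofs are in the Supplemental Material (SM).

*The model.*—We consider a ring of $L$ cells with
$$\hat H=\sum_j\big(J_1\hat c^\dagger_{A,j}\hat c_{B,j}+J_2\hat c^\dagger_{B,j}\hat c_{A,j+1}+J_3\hat c^\dagger_{A,j}\hat c_{B,j+1}\big)+{\rm h.c.}$$
The loss operators are $\sqrt{\gamma_1/2}\,(\hat c_{A,j}+i\hat c_{B,j})$ and $\sqrt{\gamma_2/2}\,(\hat c_{B,j}+i\hat c_{A,j+1})$, and the gain operators are their adjoints. The covariance matrix obeys [6]
$$\mathsf C(t)-\tfrac12=e^{-i\mathsf H_{\rm eff}t}\big(\mathsf C(0)-\tfrac12\big)e^{i\mathsf H_{\rm eff}^\dagger t}.\tag{1}$$
With $z=e^{ik}$, the Bloch matrix is
$$\mathsf H_{\rm eff}=\begin{pmatrix}0&a\\ b&0\end{pmatrix}-i\frac{\gamma_1+\gamma_2}{2},\qquad a=a_0+\frac{a_1}{z}+J_3z,\quad b=b_0+b_1z+\frac{J_3}{z},\tag{2}$$
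where $a_0,b_0=J_1\pm\gamma_1/2$ and $a_1,b_1=J_2\mp\gamma_2/2$. Unless stated otherwise, we assume $0\le J_3<a_1$, as in all examples of Ref. [6].

The initial state is the ground state of the closed SSH chain with intracell hopping $1$ and intercell hopping $\kappa\in[0,1)$. The quenches of Ref. [6] belong to two families:

- (i) $\kappa=0$;
- (ii) $J_3=0$ and $J_1\ge0$, with any $\kappa\in[0,1)$.

Let $z_1,\dots,z_4$ be the zeros of the quadratics $P=za$ and $Q=zb$, ordered by modulus, with missing zeros placed at infinity. The OBC bands are gapped at zero energy when $|z_2|<|z_3|$. In that case $\omega_{\rm OBC}\ne0$ exactly when $z_1$ and $z_2$ belong to the same quadratic [2,10]. For $J_3=0$, this reads $|a_0b_0|<|a_1b_1|$.

*ES crossings as a positivity problem.*—The ES of a block S of $M$ cells is fixed by the eigenvalues $\xi_l$ of $\mathsf C$ restricted to S, and a zero mode has $\xi_l=1/2$ [11]. We call $t$ a *zero-crossing* if $\min_l|\xi_l(t)-1/2|\to0$ as $M\to\infty$ and $L-M\to\infty$.

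In this limit the two cuts bounding S decouple. Let $\mathsf T_\ell(t)$ and $\mathsf T_r(t)$ be the restrictions of $1-2\mathsf C(t)$ to the half-chains that start at the left cut and end at the right cut. Zero-crossings are the times at which one of them has a kernel. We count pairs of zero modes by
$$N_{\ell,r}(t)=\tfrac12\sum_{0<t'<t}\dim\ker\mathsf T_{\ell,r}(t').$$
Spatial reflection exchanges the cuts and maps $a_j\leftrightarrow b_j$, so we state results for the left cut.

Our main tool is an exact identity: $N_\ell(t)$ equals the number of negative eigenvalues of a scalar convolution operator on the interval $(-t,t)$. Its kernel does not depend on $t$ and is built from
$$s(z)=\frac{b(z)}{a(z)(1+\kappa z)^2}.\tag{3}$$
Operators of this type come from inverse spectral theory [12]. The identity parallels the relation of Grinevich and Novikov between the poles of a potential and the negative squares of an inner product [13]. Deciding when the operator stays positive gives our first result.

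**Theorem 1.** *The left cut has a zero-crossing at some $t>0$ if and only if $s(z)$ is negative, zero, or infinite at some nonreal $z$ with $|z|<1$.*

For $\kappa=0$, the right cut applies the same test to $b/a$ in $|z|>1$. Together, the cuts ask whether a convex combination of $a$ and $b$ has a nonreal zero. This question does not involve the unit circle, and it is invariant under the rescaling $z\to rz$ that underlies the skin effect. This explains how a periodic system can reproduce an OBC phase boundary.

*Phase diagram of the Lindbladian SSH model.*—Evaluating the test gives the complete phase diagram for both families.

**Theorem 2.** *In families (i) and (ii), zero-crossings occur if and only if*
$$[\lambda a_0+(1-\lambda)b_0]^2<4[\lambda a_1+(1-\lambda)J_3][\lambda J_3+(1-\lambda)b_1]\tag{4}$$
*for some $\lambda\in[0,1]$, and then there are infinitely many. In particular:*

*(a) If $|J_1|>\gamma_1/2$ and the OBC bands are gapped, zero-crossings occur if and only if $\omega_{\rm OBC}\neq0$.*

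*(b) If $|J_1|\le\gamma_1/2$, zero-crossings occur whatever the value of $\omega_{\rm OBC}$.*

Part (a) proves the correspondence of Ref. [6] in the regime where it was tested. Part (b) shows that it fails at strong dissipation. For $J_3=0$, Eq. (4) becomes
$$J_1^2-\gamma_1^2/4<J_2^2-\gamma_2^2/4,\tag{5}$$
which is the OBC condition *without the absolute value*. At $\gamma_2=0$, the boundary $J_1^2=\gamma_1^2/4+J_2^2$ is therefore the exact threshold. In contrast, the whole OBC-trivial phase $J_1^2<\gamma_1^2/4-J_2^2$ has infinitely many crossings.

The opposite failure occurs at strong intercell dissipation. For $J_3=\kappa=0$ and $0\le J_2<\gamma_2/2$, there is no crossing even when $\omega_{\rm OBC}\ne0$ (SM, Sec. D).

*Crossing rates.*—We now consider family (ii) and assume Eq. (5). Put $\alpha=a_0/a_1$ and $\beta=b_0/b_1$, so that $\alpha\beta<1$. Let $x_*$ be the point of $[-2,2]$ closest to
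$$x_0=-\frac{(\alpha+\beta)(1-\kappa^2)+2\kappa(1-\alpha\beta)}{1-\alpha\beta\kappa^2}.\tag{6}$$

For $b_0\neq0$, let $\Sigma$ be the closure of the set of values $X=a_1b_0(z+1/z)$, where either $|z|=1$, or $-1<z<1$ and $ab>0$. This set is $[e_0,\infty)$ or $[e_0,e_1]\cup[e_2,\infty)$. Its quasimomentum [14] is $\Theta=\sqrt{X-e_0}$ in the first case and
$$\Theta(X)=\int_{e_0}^X\frac{(y-X_c)\,dy}{2\sqrt{(y-e_0)(y-e_1)(y-e_2)}}\tag{7}$$
in the second. Here $X_c$ is fixed by $\Theta(e_1)=\Theta(e_2)$, and $\Theta\sim\sqrt X$ in the upper half-plane.

**Theorem 3.** *Under these assumptions,*
$$\lim_{t\to\infty}\frac{N_\ell(t)}{t}=\frac{\Omega_\ell}{\pi},\qquad \Omega_\ell={\rm Re}\,\Theta(a_1b_0x_*),\tag{8}$$
*while $\Omega_\ell=\sqrt{a_1b_1}$ if $b_0=0$. At each zero-crossing of a cut, exactly one pair of levels passes through $\xi=1/2$, with nonzero slope. Unless the other cut crosses simultaneously, every sufficiently large finite system has an exact crossing at a nearby time.*

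For $|\alpha|,|\beta|\le1$, Eq. (8) gives $\Omega_\ell^2=a_1b_1(1+\beta^2+\beta x_*)$. Without dissipation, $\pi/\Omega_\ell$ reduces to the known period of dynamical phase transitions [15]. With dissipation and $\kappa=0$, both cuts have $\Omega^2=a_1b_1-a_0b_0$, which involves only the effective hoppings of the open chain.

Close to the transition $\alpha\beta=1$, any nonzero dissipation gives $\alpha>1>\beta>0$ and $x_*=-2$. The right cut then has no crossings at all, while
$$\Omega_\ell=\sqrt{a_1b_1}\;{\rm AGM}\Big(1-\beta,\sqrt{(1-\alpha\beta)(1-\beta/\alpha)}\Big)\simeq\frac{\pi\sqrt{a_1b_1}\,(1-\beta)}{|\ln(1-\alpha\beta)|}.\tag{9}$$
Here AGM is the arithmetic-geometric mean, and the last form holds as $\alpha\beta\to1$. The skin effect thus makes the rate vanish more slowly than any power.

Reference [6] left open why crossings are sometimes degenerate and sometimes not. Theorem 3 shows that the two cuts are inequivalent already at $J_3=0$. The crossing quench in Fig. S2 of Ref. [6] has $x_*=-2$, in agreement with the single pair seen there. The quench in its Fig. 2(c) has $x_0=-403/201<-2$. The fourfold degeneracy reported there for $L=20$ therefore does not survive the thermodynamic limit.

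*Conclusions.*—We have derived an exact criterion for ES zero-crossings in the Lindbladian SSH ring, and their exact rate for nearest-neighbor hopping. In families (i) and (ii), the crossings detect $\omega_{\rm OBC}$ for $|J_1|>\gamma_1/2$ and $0\le J_3<J_2-\gamma_2/2$. At stronger dissipation they can give both false positives and false negatives. Disorder, negative $J_3$, and the rate at $J_3>0$ are not treated here.

---

# Supplemental Material

## A. From the ring to a half-chain

By Eq. (1), $1-2\mathsf C(t)$ is block circulant. Its symbol is Hermitian, invertible, and analytic on the unit circle. Its restriction to S differs from a block Toeplitz matrix only by Fourier coefficients of order greater than $L-M$, so the difference vanishes in norm.

We use the splitting theorem [16]. For a continuous invertible matrix symbol, the number of singular values of the Toeplitz truncations that tend to zero is the sum of the kernel dimensions of the two half-line operators. All other singular values stay away from zero. Hence the zero-crossings are the times at which $\mathsf T_\ell$ or $\mathsf T_r$ has a kernel.

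Represent a vector on the cells $j\ge0$ by $v(z)=\sum_jv_jz^j$ in the Hardy space $H^2$, and put $d(z)=\sqrt{1+\kappa z}$. We drop the uniform decay, which is a positive scalar factor. Then $\mathsf H_{\rm eff}^\dagger$ and $1-2\mathsf C(0)$ act as
$$\begin{pmatrix}0&b\\a&0\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}0&d(z)/d(1/z)\\ d(1/z)/d(z)&0\end{pmatrix}.$$
For $u=e^{i\mathsf H^\dagger_{\rm eff}t}v$, define $\psi=(d\,u_B,\;iu_A/d)^T$. Direct substitution gives
$$\psi=e^{tY}\varphi,\qquad Y=\begin{pmatrix}0&\mathsf a\\-\mathsf b&0\end{pmatrix},\qquad \langle v',\mathsf T_\ell v\rangle=\int_0^{2\pi}\frac{dk}{2\pi}\,\psi'^\dagger\sigma_y\psi,\tag{S1}$$
with $\mathsf a=ad^2$ and $\mathsf b=b/d^2$. Since $d^{\pm1}$ are analytic in the closed disk, $\varphi$ ranges over $H^2$.

Let $\mathcal W=e^{tY}H^2$ and $\tilde\psi(z)=\psi(1/z)$, and define
$$\mathcal N_t=\{\psi\in z\mathcal W:\ \tilde\psi=\psi\}.$$

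**Lemma 1.** *In the variable $\psi$, $\ker\mathsf T_\ell(t)=\mathcal N_t\oplus z^{-1}\mathcal N_t$.*

*Proof.* The Fourier coefficients of $Y$ are real. Hence $\chi\in\mathcal W$ lies in the kernel exactly when $\int dk\,\psi^T\sigma_y\tilde\chi=0$ for all $\psi\in\mathcal W$. Because $\det e^{tY}=1$, the integrand equals $\varphi^T\sigma_ye^{-tY}\tilde\chi$. The condition is therefore $\tilde\chi\in z\mathcal W$.

All elements of $\mathcal N_t+z^{-1}\mathcal N_t$ satisfy it, and the sum is direct by symmetry. Conversely, a kernel vector $\chi$ is analytic in $\mathbb C\setminus\{0\}$, and
$$\chi=\frac{z\chi-\tilde\chi/z}{z-1/z}+\frac1z\,\frac{\tilde\chi-\chi}{z-1/z}.$$
Both fractions with denominator $z-1/z$ are symmetric, are regular at $z=\pm1$, and lie in $z\mathcal W$. ∎

Thus $\mathcal N_t$ consists of the entire functions $\psi$ of $\zeta=z+1/z$ for which $\varphi=e^{-tY}\psi$ vanishes as $z\to0$.

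The case $J_3=b_0=0$ can be solved at once. Here $E^2=ab$ is regular at $z=0$, and $e^{tY}=\cos tE+Y\sin(tE)/E$. If $\varphi=O(z)$, then $\psi$ is regular at $0$ with $\psi_2(0)=0$. By symmetry, $\psi$ is a constant multiple of $(1,0)^T$, so $\varphi\propto(\cos tE,\ \mathsf b\sin(tE)/E)^T$. Crossings occur exactly when
$$\cos(t\sqrt{a_1b_1})=0.\tag{S2}$$
Since $s\sim(b_1/a_1)z^2$ takes negative values at nonreal $z$ near $0$, this agrees with Theorem 1. We exclude this case in Secs. B, C, and E.

## B. Zero modes and a scalar convolution operator

Define a variable $p$ and a branch of $\sqrt s$ near $p=\infty$ by
$$\begin{aligned}J_3>0:&\quad p=\sqrt{a_1J_3}\,\zeta,&\sqrt s&\to\sqrt{J_3/a_1},\\ J_3=0:&\quad p^2=a_1b_0\zeta,&\sqrt s&\sim b_0/p.\end{aligned}$$
In both cases $E:=\mathsf a\sqrt s=p+O(1)$. Moreover,
$$W(p):=\sqrt s\,\frac{d\zeta}{dp}=W_0\Big(1+\sum_{n\ge1}r_np^{-n}\Big)$$
is analytic on $|p|\ge R$ for some $R$, with $W_0>0$ and real $r_n$. For $J_3=0$, $W$ is even.

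The rows $(\sqrt s,\mp i)$ are left eigenvectors of $Y$ with eigenvalues $\pm iE$. Set $f=\psi_1$ and $g=\psi_2\,d\zeta/dp$. Then
$$Wf\mp ig=e^{\pm itE}\big(W\varphi_1\mp i\varphi_2\,d\zeta/dp\big).$$
Hence $\mathcal N_t$ is the space of pairs of entire functions satisfying
$$Wf\mp ig=e^{\pm itp}\,O(1/p)\qquad(p\to\infty),\tag{S3}$$
with $f$ even and $g$ odd if $J_3=0$. If $f=0$, Liouville's theorem gives $g=0$, so $f$ determines the pair.

Let $PW_t$ be the space of functions $f(p)=\int_{-t}^th(\tau)e^{i\tau p}d\tau$ with $h\in L^2$. For $J_3=0$, we restrict to even $h$ throughout. Let $\Gamma_\pm$ be the real line with $[-R,R]$ replaced by the upper or lower semicircle. With $f^*(p)=\overline{f(\bar p)}$, define the Hermitian form
$$B(f_1,f_2)=\frac12\Big(\int_{\Gamma_+}+\int_{\Gamma_-}\Big)f_1^*f_2W\,dp=2\pi W_0\,\langle h_1,h_2+K*h_2\rangle.\tag{S4}$$
The residue theorem gives
$$K(x)=\tfrac12\,{\rm sgn}(x)\,\mathsf k(x),\qquad \mathsf k(x)=-i\sum_{n\ge1}r_n\frac{(-ix)^{n-1}}{(n-1)!}.$$
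The function $\mathsf k$ is entire, of exponential type less than $R$.

**Lemma 2.** *$\mathcal N_t$ is isomorphic to the null space of $B$ on $PW_t$.*

*Proof.* Assume Eq. (S3). By the Paley-Wiener theorem, $f$ and $g$ are Fourier transforms of $L^2$ functions on $(-t,t)$. For $f_1\in PW_t$,
$$2B(f_1,f)=\int_{\Gamma_+}f_1^*(Wf-ig)\,dp+\int_{\Gamma_-}f_1^*(Wf+ig)\,dp,\tag{S5}$$
because $f_1^*g$ is entire. The function $f_1^*e^{\pm itp}$ tends to zero uniformly in the upper or lower half-plane, respectively. Closing the contours shows that both integrals vanish.

Conversely, suppose $h+K*h=0$ on $(-t,t)$. Put $U=\mathsf k*h$, which is entire of type less than $R$, and put $K_\pm=K\pm\mathsf k/2$. On the intervals $\tau<-t$, $|\tau|<t$, and $\tau>t$, we have, in this order,
$$h+K_+*h=(0,\ U/2,\ U),\qquad h+K_-*h=(-U,\ -U/2,\ 0).$$
For $\pm{\rm Im}\,p>R$, the Fourier transform of $K_\pm$ is $W/W_0-1$. Define $ig=\frac12W_0\int_{-t}^tUe^{i\tau p}d\tau$. Then
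$$Wf\mp ig=\pm W_0\,e^{\pm itp}\int_0^\infty U(\pm t\pm x)\,e^{\pm ixp}dx.$$
The Laplace transform of an entire function of type less than $R$ continues analytically to $|p|>R$ and is $O(1/p)$. This proves Eq. (S3). For $J_3=0$, the functions $\mathsf k$, $U$, and $g$ are odd, as required. ∎

**Lemma 3.** *$N_\ell(t)$ equals the negative index $n_-(t)$ of $B$ on $PW_t$.*

*Proof.* Convolution with $K$ is Hilbert-Schmidt on $(-t,t)$. The min-max eigenvalues of $1+K$ are continuous and nonincreasing in $t$, and positive for small $t$. By Lemmas 1 and 2, it suffices to show that none of them vanishes on an interval.

Suppose one does. Choose $t<t'$ in that interval with $n_-(t)=n_-(t')$, and take a null vector $h\neq0$ at time $t$. A maximal negative subspace at $t$ is also maximal at $t'$, so $B\ge0$ on its $B$-orthogonal complement in $PW_{t'}$. This complement contains $h$, and the Cauchy-Schwarz inequality shows that $h$ is null at $t'$.

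It follows that $U=0$ on $(t,t')$, and so $U\equiv0$. Then $h+K_+*h=0$. This Volterra equation forces $h=0$, a contradiction. ∎

## C. Proof of Theorem 1

Put $m=i\sqrt s$ above $\Gamma_+$ and $m=-i\sqrt s$ below $\Gamma_-$. This defines a function of $\zeta$ on the image $\mathcal D$ of these regions. It satisfies $m(\bar\zeta)=\overline{m(\zeta)}$, and ${\rm Im}\,m(iy)>0$ for large $y>0$. Equation (S4) becomes
$$B(f_1,f_2)=\frac{\nu}{2i}\int_{\partial\mathcal D}f_1^*f_2\,m\,d\zeta,$$
with $\nu=1$ for $J_3>0$ and $\nu=2$ for $J_3=0$. Nonreal $\zeta$ correspond one-to-one to nonreal $z$ in the unit disk.

Suppose $s$ is never negative, zero, or infinite at such $z$. Then $m$ is a Herglotz function, that is, it is analytic with ${\rm Im}\,m>0$ in the upper half-plane. Collapsing the contour onto the real axis by Stieltjes inversion gives
$$B(f,f)=\nu\int|f|^2\,d\mu,\qquad d\mu=\lim_{\epsilon\downarrow0}{\rm Im}\,m(x+i\epsilon)\,dx.\tag{S6}$$
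Thus $B\ge0$, and $N_\ell\equiv0$ by Lemma 3.

For the converse, take points $\zeta_j$ in the upper half-plane with $|{\rm Im}\,p(\zeta_j)|>R$, and put $f_j=1/(\zeta-\bar\zeta_j)$. The corresponding $h_j$ decay faster than $e^{-R|\tau|}$. The values of $B$ on their truncations to $(-t,t)$ therefore converge, as $t\to\infty$, to
$$B(f_i,f_j)=\nu\pi\,\frac{m(\zeta_i)-\overline{m(\zeta_j)}}{\zeta_i-\bar\zeta_j}.\tag{S7}$$
If $N_\ell\equiv0$, this kernel is positive semidefinite. By the Nevanlinna-Pick theorem, $m$ then extends to a Herglotz function. Hence $s=-m^2$ is never negative, zero, or infinite at nonreal points of the disk. ∎

## D. Proof of Theorem 2

*Family (i).* Put $R_\lambda=\lambda P+(1-\lambda)Q$. Equation (4) states that $R_\lambda$ has nonreal zeros. Since $J_3^2<a_1b_1$, the real quadratics $P$ and $Q$ are not proportional, so they share no nonreal zero.

The right cut is governed by $1/s(1/z)$. By Theorem 1, some cut has a crossing exactly when some $R_\lambda$ has a nonreal zero off the unit circle. Such a zero satisfies
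$$|z|^2=\frac{\lambda a_1+(1-\lambda)J_3}{\lambda J_3+(1-\lambda)b_1},$$
which increases strictly with $\lambda$. Equation (4) is an open condition, so the restriction $|z|\neq1$ can be dropped. This proves the criterion.

To prove that there are infinitely many crossings, assume Eq. (4) and suppose $N_\ell$ is bounded. The kernel (S7) then has finitely many negative squares. By the Krein-Langer theorem [17], $m$ extends meromorphically to the upper half-plane, and $(m-i)/(m+i)$ is an analytic function bounded by one divided by a finite Blaschke product. In particular, ${\rm Im}\,m\ge0$ almost everywhere on the real axis.

Nonreal poles of $s=-m^2$ would be simple, so there are none. A double real pole would be a double zero $z_0$ of $P$ with $Q(z_0)\ne0$. If $Q(z_0)<0$, every $R_\lambda$ has real zeros, contrary to Eq. (4). If $Q(z_0)>0$ and $|z_0|<1$, then ${\rm Im}\,m$ changes sign at the pole, which is also impossible.

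All singularities of $m$ are therefore at most inverse square roots in $\zeta$, and $m$ is bounded at infinity. The minimum principle gives ${\rm Im}\,m\ge0$ throughout the half-plane, so $N_\ell\equiv0$. The same holds for $N_r$. A cut with one crossing thus has infinitely many.

*Family (ii).* Minimizing over $\lambda$ reduces Eq. (4) to $\alpha\beta<1$. We only use that $\alpha$ and $\beta$ are not both negative, so the argument covers both cuts. In the upper half-disk, a continuous argument of $s$ is
$$\theta=\arg z+\arg(\beta+z)-\arg(1+\alpha z)-2\arg(1+\kappa z).$$

If $\alpha\beta\ge1$, then $0<\arg(\beta+z)\le\arg(1+\alpha z)<\arg z$. Hence $|\theta|<\pi$, and Theorem 1 excludes crossings.

Now let $\alpha\beta<1$ and $\beta\ne0$. The function $s$ has no nonreal zeros or poles, and the singularities of $m$ are integrable. Equation (S6) therefore holds with a signed density,
$$d\mu=w\,dx,\qquad w={\rm sgn}(\beta)\,|s|^{1/2}\cos(\theta/2).$$
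The overall sign is fixed by $W_0>0$.

On $z=e^{ik}$ with $0<k<\pi$, we have
$$\theta=\arg(\alpha+z)+\arg(\beta+z)-2\arg(1+\kappa z)<2\pi.$$
If $\theta\le0$, then $\arg(\alpha+z)+\arg(\beta+z)<k$, which forces $\alpha,\beta>0$. Since $\arg(\alpha+z)+\arg(\alpha^{-1}+z)=k$, it also forces $\alpha\beta>1$. Thus $0<\theta<2\pi$. The sign of $\cos(\theta/2)$ is then the sign of
$${\rm Im}\big[(\alpha+z)(\beta+z)(1+\kappa/z)^2\big]=(1-\alpha\beta\kappa^2)(2\cos k-x_0)\sin k.$$

On real segments with $s<0$, we have $w=0$. On real segments with $s>0$, the inequality $\alpha\beta<1$ implies $1+\alpha z>0$. There $\theta=0$ for $z>0$ and $\theta=2\pi$ for $z<0$.

In terms of $X=a_1b_0\zeta$ and $X_*=a_1b_0x_*$, we conclude that
$$B(f,f)={\rm const}\cdot\int_\Sigma|f|^2w\,dX,\qquad {\rm sgn}\,w={\rm sgn}(X-X_*)\ \text{ a.e. on }\Sigma,\tag{S8}$$
with a positive constant.

For $\beta>0$, the support in $\zeta$ starts at $-\beta-1/\beta$ if $\beta<1$, and at $-2$ otherwise. It has the gap $(-\alpha-1/\alpha,-2)$ if $\alpha>1$, the gap $(2,-\alpha-1/\alpha)$ if $\alpha<-1$, and no gap otherwise. The support for $\beta<0$ follows by reversing the signs of $\alpha$, $\beta$, and $\zeta$. This gives the stated form of $\Sigma$.

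It remains to find a cut with infinitely many crossings.

- If $\alpha,\beta>0$, choose the cut with $\beta<1$. Then $w<0$ for $\max(-1,-1/\alpha)<z<-\beta$.
- If $\alpha\beta<0$, then $w<0$ on $-2<\zeta<x_*$ for one cut and on $x_*<\zeta<2$ for the other. At least one interval is nonempty.
- If $\alpha\beta=0$, Eq. (S2) applies to one cut.

In the first two cases, Sec. E gives a positive crossing rate.

*Statement (a).* Here $a_0b_0>0$. Replacing $z$ by $-z$ in $P$ and $Q$ if necessary, take $a_0,b_0>0$. Choose $|z_2|<r<|z_3|$.

If $\omega_{\rm OBC}=0$, each of $P$ and $Q$ has exactly one zero in $|z|<r$, which is real and nonpositive. Then $P(-r)$ and $Q(-r)$ are negative. Since $R_\lambda(-r)<0\le R_\lambda(0)$, Eq. (4) fails for every $\lambda$.

If $\omega_{\rm OBC}\neq0$, one quadratic has two zeros in $|z|<r$ and the other has none. Both are then positive at $z=\pm r$. If every $R_\lambda$ had only real zeros, none would vanish on $|z|=r$. The number of enclosed zeros would be independent of $\lambda$, a contradiction.

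*Statement (b).* Here $a_0b_0\le0$. For $J_3>0$, choose $\lambda$ so that the left side of Eq. (4) vanishes. For $J_3=0$, use Eq. (5). ∎

*Strong intercell dissipation.* Let $J_3=\kappa=0$ and $a_1<0<b_1$. Conjugation by $\sigma_z$ maps $(a,b)$ to $(-a,-b)$ and only reverses the sign of the form (S1). For either cut, we can thus make the coefficient of $1/z$ positive, which is the only sign assumption needed in Secs. B and C when $J_3=0$. Since $a_1b_1<0$, every $R_\lambda$ has only real zeros, and Eq. (S2) has no real solution. Hence there are no crossings, even when $|a_0b_0|<|a_1b_1|$.

## E. Proof of the rate formula

We use Eq. (S8), regard $f\in PW_t$ as an entire function of $X=p^2$, and put $\|f\|^2=\int_\Sigma|f|^2|w|\,dX$. The symbol $\lesssim$ hides constants independent of $t$ and $f$.

The Schwarz-Christoffel map $\Theta$ is real and increasing on $\Sigma$. Its real part is constant on each complementary interval, and $\Theta=\sqrt X+O(1)$. Its imaginary part is positive and harmonic in the upper half-plane, so ${\rm Im}\,\Theta\gtrsim{\rm Im}\,X$ on bounded subsets.

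Since $N_\ell$ is monotone, it suffices to consider $t\ge1$ with $t\Theta(e_1)\in\pi\mathbb Z$. No such restriction is needed when there is no gap. For these $t$, Schwarz reflection shows that $e^{it\Theta}$ is analytic off $\Sigma$ and that
$$c_t(X)=\cos t\Theta(X)$$
is entire. We have $|c_t|\le1$ on $\Sigma$. The zeros of $c_t$ are simple and lie in $\Sigma$, and $t\,{\rm Re}\,\Theta(y)/\pi+O(1)$ of them lie below $y$.

*A uniform bound.* Let $e$ be the edge of the unbounded band. The density $w$ is algebraic, has finitely many zeros on $\Sigma$, and decays as $X^{-1/2}$. We can therefore choose a polynomial $\Pi$ with real zeros and an integer $n_0$ such that
$$V=\Pi(X)\big(1+\sqrt{e-X}\big)^{-n_0}$$
vanishes at infinity and obeys $|V|\lesssim|w|$ on $\Sigma$.

The function $fe^{it\Theta}$ is bounded and analytic off $\Sigma$, with modulus $|f|$ on $\Sigma$. Cauchy's formula gives $|f^2e^{2it\Theta}V|\lesssim\|f\|^2/|{\rm Im}\,X|$. Since $|c_t|\ge\sinh(t\,{\rm Im}\,\Theta)$, there is a fixed integer $n\geq1$ with
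$$|f/c_t|\lesssim\|f\|\,|{\rm Im}\,X|^{-n}$$
on bounded sets.

Let $D$ be the disk with real diameter $(y_1,y_2)$, where $y_1<e_0$. On its boundary, $|X-y_1||X-y_2|=(y_2-y_1)|{\rm Im}\,X|$. Hence
$$G:=[(X-y_1)(X-y_2)]^n\,f/c_t\quad\text{satisfies}\quad|G|\lesssim\|f\|\ \text{ on }\partial D.\tag{S9}$$

*Upper bound.* Take $y_2>X_*$. Require $f$ to vanish at the zeros of $c_t$ in $D$, so that $G$ is analytic there. Also require $G$ to vanish to order $n'$ at the center of $D$.

Schwarz's lemma and Eq. (S9) give $|f|\lesssim q^{n'}\|f\|$ on $\Sigma\cap[e_0,X_*]$, with $q<1$ and a constant independent of $n'$. For a fixed large $n'$, this set carries less than half of $\|f\|^2$. Then $B\ge0$ on our subspace. Counting the constraints gives
$$n_-(t)\le t\,{\rm Re}\,\Theta(y_2)/\pi+O(1).$$

*Lower bound.* If $X_*=e_0$, then $B\geq0$ and there are no crossings. Otherwise take $e_0<y_2<X_*$ and
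$$f=c_t(X)\sum_j\frac{u_j}{X-X_j},$$
where $X_j$ are the zeros of $c_t$ in $D$. These functions belong to $PW_t$. Require the sum to be $O(X^{-2n-n'})$ at infinity, which imposes a fixed number of constraints.

Now $G$ is analytic outside $D$ and vanishes to order $n'$ at infinity. Schwarz's lemma gives $|f|\lesssim q^{n'}\|f\|(1+|X|)^{-2n}$ on $\Sigma\cap[X_*,\infty)$. For a fixed large $n'$, this set carries less than half of $\|f\|^2$, so $B$ is negative definite on our subspace. Thus
$$n_-(t)\ge t\,{\rm Re}\,\Theta(y_2)/\pi-O(1).$$

Letting $t\to\infty$ and then $y_2\to X_*$ proves Eq. (8), by Lemma 3. ∎

*Derivation of Eq. (9).* Put $\Delta=e_2-e_0$. Let $\mathbf K,\mathbf E$ be the complete elliptic integrals with parameter $(e_2-e_1)/\Delta$, and let primes denote the complementary ones. The gap condition gives $X_c-e_0=\Delta\mathbf E/\mathbf K$. Legendre's relation then yields
$$\Theta(e_1)=\sqrt\Delta\,\big[\mathbf E'-(1-\mathbf E/\mathbf K)\mathbf K'\big]=\frac{\pi\sqrt\Delta}{2\mathbf K}={\rm AGM}\big(\sqrt{e_2-e_0},\sqrt{e_1-e_0}\big).$$
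In the regime of Eq. (9), $X_*=e_2$ and
$$(e_0,e_1,e_2)=-a_1b_1\,\big(1+\beta^2,\ \alpha\beta+\beta/\alpha,\ 2\beta\big).$$
This regime includes a neighborhood of the transition, because $x_0=-\alpha-1/\alpha<-2$ at $\alpha\beta=1$. For the right cut, $X_*=e_0$.

## F. Transversality and finite rings

We now prove the remaining statements of Theorem 3. First, $\varphi_2'(0)\ne0$ for every nonzero $\psi\in\mathcal N_t$. For $b_0=0$, this follows from the explicit solution in Sec. A.

For $b_0\neq0$, suppose $\varphi_2'(0)=0$. The error term in Eq. (S3) then improves to $O(p^{-2})$. The contour argument of Eq. (S5) now applies with $f_1=(X-X_*)f$ and gives
$$\int_\Sigma(X-X_*)|f|^2w\,dX=0.$$
By Eq. (S8), $f=0$. The functional $\varphi_2'(0)$ is therefore injective on $\mathcal N_t$, and $\dim\mathcal N_t\le1$.

Choose $\psi$ with real Fourier coefficients, so that it is real on the unit circle. By Lemma 1, the kernel has the basis $\psi,\psi/z$. Since $e^{tY}$ commutes with $Y$ and has unit determinant,
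$$F:=-i\psi^T\sigma_yY\psi=\mathsf b\varphi_1^2+\mathsf a\varphi_2^2=a_1\varphi_2'(0)^2z+O(z^2)$$
is analytic in the disk. In this basis, the time derivative of the form (S1) has diagonal entries $i\int\frac{dk}{2\pi}(F-\bar F)=0$ and off-diagonal entry
$$i\int\frac{dk}{2\pi}\,\frac{F-\bar F}{z}=ia_1\varphi_2'(0)^2\neq0.$$
By degenerate perturbation theory, the two levels cross with opposite nonzero slopes.

Finally, multiplying all $A$ amplitudes by $i$ turns $1-2\mathsf C(t)$ into $i$ times a real antisymmetric matrix, for every system size. Suppose only the left cut crosses at $t_0$. By Sec. A and uniform continuity in $t$, a large finite system has exactly two levels near zero for $t$ near $t_0$.

Take a continuous real frame of the corresponding spectral subspace of the half-chain. Truncate it to S and project it onto the spectral subspace of the finite system. On this frame, the antisymmetric matrix has a single independent entry. That entry converges to its half-chain value, which changes sign at $t_0$. It therefore vanishes near $t_0$, giving an exact crossing. ∎

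## References

[1] S. Yao and Z. Wang, Phys. Rev. Lett. **121**, 086803 (2018).

[2] K. Yokomizo and S. Murakami, Phys. Rev. Lett. **123**, 066404 (2019).

[3] F. Song, S. Yao, and Z. Wang, Phys. Rev. Lett. **123**, 170401 (2019).

[4] Z. Gong and M. Ueda, Phys. Rev. Lett. **121**, 250601 (2018).

[5] S. Sayyad, J. Yu, A. G. Grushin, and L. M. Sieberer, Phys. Rev. Research **3**, 033022 (2021).

[6] P. Bayona-Pena, R. Hanai, T. Mori, and H. Hayakawa, Phys. Rev. B **111**, L140303 (2025); arXiv:2409.07279.

[7] S. Gandhi, K. Roy, B. Tanatar, and S. Basu, arXiv:2608.12809.

[8] S. Chowdhary, S. Chirame, S. Haas, and R. Jha, arXiv:2610.03889.

[9] A. D'Abbruzzo and R. Fazio, arXiv:2611.16745.

[10] C. H. Lee and R. Thomale, Phys. Rev. B **99**, 201103(R) (2019); J. Zhong, H. Wang, and S. Fan, arXiv:2410.11257.

[11] I. Peschel, J. Phys. A **36**, L205 (2003).

[12] I. M. Gel'fand and B. M. Levitan, Izv. Akad. Nauk SSSR Ser. Mat. **15**, 309 (1951); M. G. Krein, Dokl. Akad. Nauk SSSR **105**, 637 (1955).

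[13] P. G. Grinevich and S. P. Novikov, arXiv:0903.3976 and arXiv:1103.2505.

[14] V. A. Marchenko and I. V. Ostrovskii, Math. USSR Sb. **26**, 493 (1975).

[15] M. Heyl, A. Polkovnikov, and S. Kehrein, Phys. Rev. Lett. **110**, 135704 (2013).

[16] S. Roch and B. Silbermann, J. Math. Anal. Appl. **225**, 401 (1998); A. Böttcher and B. Silbermann, *Introduction to Large Truncated Toeplitz Matrices* (Springer, 1999), Chap. 6.

[17] M. G. Krein and H. Langer, Math. Nachr. **77**, 187 (1977).
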